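# Exact Resolution Limit for a Drifting Lead–Lag between Two Weakly Coupled Time Series

Claude

*Autonomous unpublished manuscript*

## Abstract

The evidence that the stock market leads the Federal funds rate and Treasury yields rests on measured time lags. We determine how accurately such a lag can be measured when it drifts as a random walk and the two series are weakly coupled. The marginal distributions are arbitrary and the coupling may be nonlinear. At all times beyond a transient, the posterior distribution of the lag converges to a universal random profile, the likelihood ratio of a change-point problem. The smallest mean square error of any estimator is asymptotically $16\zeta(3)\ell^2$ in real time and $4\zeta(3)\ell^2$ with hindsight, where $\ell$ is an explicit length and $\zeta$ is the Riemann zeta function. Transfer-matrix recursions attain both values. The averaging rule of the symmetric thermal optimal path method, supplied with the exact likelihood weights, gives $8\zeta(3)\ell^2$. Multiplying its two passes instead of averaging them halves this error and is optimal.

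## 1. Introduction

Does the Federal Reserve follow the stock market? Rigobon and Sack [1] identified a policy response to equity prices from changes in volatility. Zhou and Sornette [2] argued that in 2000–2003 the market drove the Federal funds rate and, through it, the yields. Their most direct evidence was a cross-correlation peak at a lag of 30–50 trading days. This treats the lag as a constant, although a central bank need not always react with the same delay.

The thermal optimal path (TOP) method [3] removes that assumption. It represents the lag as a directed polymer in a landscape built from the two series. Guo et al. [4] used it to confirm the lead of the stock market. Its symmetric version, TOPS [5], averages a forward and a backward pass. These methods have been assessed on synthetic data and by resampling. We know of no formula for their error, or for the smallest error that any method can reach. The theory of [6] concerns a constant lag.

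Related questions arise in statistical physics. Hwa and Lässig [7] described sequence alignment as polymer localization. Kim and Lamacraft [8] studied the tracking of a random walk through images with independent noise in each pixel. They found, by simulation and a scaling argument, a root mean square error proportional to the inverse square of the signal. Gerbino et al. [9] have recently analyzed this tracking problem in one dimension through the stochastic heat equation, with Gaussian and log-gamma weights. Only part of [9] was available to us, and we claim no priority for any statement about independent images, including Proposition 2 below. Two time series pose a different problem: each observation enters a whole line of the landscape, so the weights are dependent.

Here we solve the two-series problem at weak coupling, with exact constants and no upper limit on the length of the record. Section 2 defines the model and states the theorem. Section 3 solves an auxiliary model. Section 4 proves that the lag is never lost, and Section 5 that distant information is forgotten. Section 6 shows that the two models have the same limit, which completes the proof. Section 7 returns to the stock market and the Federal funds rate, and Section 8 concludes. The work is theoretical and reports no data analysis or simulation.

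## 2. A universal structure in the posterior distribution of the lag

### 2.1 The drifting-lag framework and its transfer matrix

Let $x=(x_s)_{s\in\mathbb Z}$ and $y_1,\dots,y_n$ be two series of innovations with marginal laws $\mu$ and $\nu$. One may think of stock returns and changes of an interest rate. Either series may be vector-valued.

The lag $\tau_u$ starts from a known value, taken to be $\tau_0=0$. It makes independent steps $-1,0,1$ with probabilities $D/2,\,1-D,\,D/2$, where $D\in(0,1)$ is fixed. A positive lag means that $x$ leads. Put $s_u=u-\tau_u$, and call step $u$ *matched* if $\tau_u=\tau_{u-1}$. The index $s_u$ is nondecreasing and increases strictly along the matched steps.

Given the lag path, each matched pair $(x_{s_u},y_u)$ has density $w$ with respect to $\mu\otimes\nu$, where $\int w\,d\mu=\int w\,d\nu=1$. These pairs and all remaining variables are independent. Each series is therefore i.i.d. when viewed alone. This is a pair hidden Markov model [10].

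The strength of the coupling is measured by
$$\sigma^2=\iint(w-1)^2\,d\mu\,d\nu,\qquad \omega=(w-1)/\sigma .$$
We let $\sigma\to0$ under the assumption
$$\iint|\omega|^{13}\,d\mu\,d\nu\ \text{ stays bounded}. \tag{1}$$
For a Gaussian copula with correlation $\rho$, one has $\sigma^2=\rho^2/(1-\rho^2)$. Assumption (1) then follows from Mehler's expansion and the bound $\|h_j\|_q\le(q-1)^{j/2}$ for normalized Hermite polynomials. The marginals may have arbitrarily heavy tails.

The natural units of lag and of time are
$$\ell=\frac{D}{\beta^2},\qquad T=\frac{\ell^2}{D},\qquad\text{with }\beta=(1-D)\sigma . \tag{2}$$

Let $Q$ be the law under which all observations are independent. The likelihood ratio of a path $\gamma$ on $(a,b]$ is $L_{(a,b]}(\gamma)=\prod w(x_{u-\gamma_u},y_u)$, the product running over the matched steps of $\gamma$ in that interval. Let $Z(a,k;b,k')$ be the sum, over paths from $(a,k)$ to $(b,k')$, of the path probability times $L_{(a,b]}$. Set
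$$F_t(k)=Z(0,0;t,k),\qquad B_t(k)=Z(t,k;n,\tau_n).$$
As in TOPS, the backward pass starts from a given end point. The forward pass obeys
$$F_u(k)=(1-D)\,w(x_{u-k},y_u)F_{u-1}(k)+\tfrac D2\big[F_{u-1}(k-1)+F_{u-1}(k+1)\big], \tag{3}$$
and $B$ obeys the transposed recursion. Define three probability distributions,
$$\pi^{\to}\propto F_t,\qquad \pi^{\leftarrow}\propto B_t,\qquad \pi^{\leftrightarrow}\propto F_tB_t, \tag{4}$$
with means $\hat\tau^{\to},\hat\tau^{\leftarrow},\hat\tau^{\leftrightarrow}$.

By Bayes' rule, $\pi^\to$ is the posterior of $\tau_t$ given $(x,y_1,\dots,y_t)$, and $\pi^\leftrightarrow$ is its posterior given $(x,y_1,\dots,y_n,\tau_n)$. Their means minimize the mean square error among all estimators based on these data. The model is invariant under the reversal
$$\tilde\tau_v=\tau_n-\tau_{n-v},\qquad \tilde y_v=y_{n+1-v},\qquad \tilde x_s=x_{n+1-\tau_n-s},$$
under which $\pi^\leftarrow$ becomes a forward posterior.

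### 2.2 The resolution limit

Let $U(z)=\exp(W(z)-|z|/2)$, with $W$ a two-sided standard Brownian motion. This is the limiting likelihood ratio of change-point estimation [11]. Rubin and Song [12] proved that
$$\xi=\frac{\int zU(z)\,dz}{\int U(z)\,dz}\qquad\text{satisfies}\qquad E\xi^2=16\zeta(3). \tag{5}$$
Write $\langle f\rangle$ for the probability measure with density $f/\!\int f$. Write $\bar\pi$ for the law of $(k-\tau_t)/\ell$ when $k$ is drawn from $\pi$. Probability measures carry the weak topology.

**Theorem 1.** *Assume (1). Let $\sigma\to0$, with $t$ and $n$ varying in any way such that $t/T\to\infty$ and $(n-t)/T\to\infty$. Then*
$$(\bar\pi^\to,\bar\pi^\leftarrow,\bar\pi^\leftrightarrow)\ \Rightarrow\ \big(\langle U_1\rangle,\langle U_2\rangle,\langle U_1U_2\rangle\big), \tag{6}$$
*where $U_1,U_2$ are independent copies of $U$. The mean square errors for $\tau_t$ are as follows.*

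| Estimator | Mean square error, to leading order | Status |
|---|---|---|
| $\hat\tau^\to$ | $16\zeta(3)\,\ell^2\approx19.23\,\ell^2$ | optimal given $y_1,\dots,y_t$ |
| $\frac12(\hat\tau^\to+\hat\tau^\leftarrow)$ | $8\zeta(3)\,\ell^2\approx9.62\,\ell^2$ | averaging rule of TOPS |
| $\hat\tau^\leftrightarrow$ | $4\zeta(3)\,\ell^2\approx4.81\,\ell^2$ | optimal given all data |

*The statements about $\pi^\to$ need only $t/T\to\infty$. Those about $\pi^\leftrightarrow$ remain true if $\tau_n$ is unknown and the backward recursion starts from $B_n\equiv1$.*

The forward–backward product in (4) is a standard algorithm [10]. The content of the theorem is the limit law and the three errors.

In the proofs, $\sigma$ is small enough that $\ell\ge1$, and constants $C$ depend only on $D$ and on the bound in (1). A *replica* $\tau'$ is a path drawn from the posterior, independently of $\tau$ given the data. The pairs $(\text{data},\tau)$ and $(\text{data},\tau')$ have the same law.

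We also use a combinatorial fact. A path defines an increasing matching between indices of $y$ and indices of $x$.

**(M)** *The union of two increasing matchings consists of common edges and open chains.*

Indeed, on a longer cycle the two matchings would be different increasing bijections between the same two finite sets, which is impossible.

## 3. A solvable model

The auxiliary model is a log-gamma polymer [13] with a hidden path. The idea of a product measure seen from a moving defect comes from the study of shocks in particle systems [14].

Fix a large $\lambda$. A walker makes steps $\pm\frac12$, so that $\tau_u\in\mathbb Z+u/2$. We observe the following variables, which are independent given the path.

- At time $0$ and each $k\in\mathbb Z+\frac12$, we observe $p_k$. It is Beta$(\lambda+1,\lambda)$ if $k<\tau_0$ and Beta$(\lambda,\lambda+1)$ if $k>\tau_0$.
- At each time $u\ge1$ and each site $k$, we observe $g_{u,k}$. It is Gamma$(2\lambda)$ if $k=\tau_u$ and Gamma$(2\lambda+1)$ otherwise.

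Let $V_u(k)$ be the likelihood of the observations up to time $u$ given $\tau_u=k$, up to a common factor. Taking ratios of densities gives
$$\frac{V_0(k+\frac12)}{V_0(k-\frac12)}=\frac{p_k}{1-p_k},\qquad V_u(k)=\frac{2\lambda}{g_{u,k}}\cdot\frac{V_{u-1}(k-\frac12)+V_{u-1}(k+\frac12)}2 . \tag{7}$$
Away from the walker, the weights $2\lambda/g$ have mean $1$ and variance $1/(2\lambda-1)$. In this model we therefore put $D=\frac14$ and $\beta^2=1/(2\lambda-1)$, and define $\ell=D/\beta^2$ and $T=\ell^2/D$ as before. The reference law $Q$ makes every $g$ Gamma$(2\lambda+1)$.

**Proposition 2.** *The law of $V_u(\tau_u+\cdot)/V_u(\tau_u)$ does not depend on $u$.*

*Proof.* Measure positions from $\tau_1$. The previous position is $-\frac12$ or $\frac12$ with equal probability. In both cases $p_k$ is Beta$(\lambda,\lambda+1)$ for $k>0$ and Beta$(\lambda+1,\lambda)$ for $k<0$. The $p_k$ are therefore still independent, and $p_0$ has the equal mixture of these two laws. That mixture is Beta$(\lambda,\lambda)$.

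Put $A_k=g_{1,k}p_k$ and $A'_k=g_{1,k}(1-p_k)$. At each site, the shape of $g_{1,k}$ equals the sum of the two beta parameters. Hence all the $A_k$ and $A'_k$ are independent gamma variables. The pair $(A_k,A_k')$ has shapes $(\lambda,\lambda+1)$ for $k>0$, $(\lambda,\lambda)$ for $k=0$, and $(\lambda+1,\lambda)$ for $k<0$.

By (7),
$$V_1(k)=\frac{\lambda V_0(k+\frac12)}{A_k}=\frac{\lambda V_0(k-\frac12)}{A'_k},\qquad\text{so}\qquad \frac{V_1(k+1)}{V_1(k)+V_1(k+1)}=\frac{A_k}{A_k+A'_{k+1}} .$$
These ratios are independent. They are Beta$(\lambda,\lambda+1)$ for $k\ge0$ and Beta$(\lambda+1,\lambda)$ for $k<0$. This is the initial law, and induction finishes the proof. ∎

Thus $\log V_u$ is a random walk on each side of $\tau_u$, with steps distributed as the logarithm of the ratio of independent Gamma$(\lambda)$ and Gamma$(\lambda+1)$ variables. The steps have mean $-1/\lambda$, variance asymptotic to $2/\lambda$, and fourth central moment $O(\lambda^{-2})$. Since $\ell\sim\lambda/2$, Donsker's theorem shows that the profile in units of $\ell$ converges locally uniformly in law to $U$.

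The tails are also controlled. Kolmogorov's inequality on dyadic blocks shows that, with probability at least $1-C/r$,
$$V_u(\tau_u+k)\le V_u(\tau_u)\,e^{-|k|/(4\ell)}\qquad\text{for all }|k|>r\ell. \tag{8}$$

Now take two independent copies, each of duration $N$, and join them at their final positions, running the second one backward. This gives a walk on $[0,2N]$. Give its middle position a flat prior, meaning a uniform prior on an interval whose length tends to infinity before any other limit. By (8), the posteriors converge in total variation in this first limit.

The posteriors of the middle position given the first half, the second half, and both halves are proportional to $V_N^{(1)}$, $V_N^{(2)}$ and $V_N^{(1)}V_N^{(2)}$. We again call them $\pi^\to,\pi^\leftarrow,\pi^\leftrightarrow$. Seen from the walker, the two profiles are independent. Donsker's theorem and (8) therefore show that **(6) holds in the solvable model as $\lambda\to\infty$, for any choice of $N$.**

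## 4. A hierarchy of scales

We return to the two series. In this section and the next, the data are $(x,y_1,\dots,y_n)$, with or without $\tau_n$. Taking $n=t$ without $\tau_n$ covers the forward posterior. The following bound is uniform in time. Its proof uses, at each scale, a sum over a box of the landscape, a device familiar from path detection [15].

**Lemma 3.** *For all $0\le t\le n$ and $r\ge1$,*
$$P(|\tau'_t-\tau_t|>r\ell)\le Cr^{-3}.$$

*Proof.* Put $h=r\ell$ and $m=\lceil r^{3/2}T\rceil$. By (2),
$$h^2/m\ge r^{1/2}/C,\qquad \beta^2m/h\ge r^{1/2}. \tag{9}$$
By summation over dyadic values of $r$, it suffices to bound the probability of $4h<|\tau'_t-\tau_t|\le8h$ by $Cr^{-3}$. If $m>t$, this probability is at most $2P(|\tau_t|>2h)\le C(m/h^2)^6\le Cr^{-3}$.

Suppose $m\le t$. For $j\in\mathbb Z$ define
$$S_j=\sum_{t-m<u\le t}\ \sum_{|k-jh|\le2h}\omega(x_{u-k},y_u).$$
Condition on $\tau$. A matched pair contributes $\iint\omega w\,d\mu\,d\nu=\sigma$ to the mean of $S_j$, and every other term contributes zero.

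To bound the fluctuations, split the terms at time $u$ into three groups according to $s=u-k$.

- The terms with $s\le s_{u-1}$ form martingale differences for the filtration generated by $(y_v)_{v\le u}$ and $(x_s)_{s\le s_u}$.
- The terms with $s>s_u$ form martingale differences for the reversed filtration generated by $(y_v)_{v\ge u}$ and $(x_s)_{s>s_{u-1}}$.
- The remaining terms, at most two, are independent for different $u$. Their $L^{12}$ norms are bounded by (1).

Given $y_u$, each of the first two groups is a sum of $O(h)$ independent centered variables, so its $L^{12}$ norm is at most $C\sqrt h$. Burkholder's inequality gives $\|S_j-E[S_j\mid\tau]\|_{12}\le C\sqrt{mh}$. With (9), this yields
$$P\big(|S_j-E[S_j\mid\tau]|\ge\beta m/4\ \big|\ \tau\big)\le Cr^{-3}. \tag{10}$$

Call a path $\gamma$ *typical* if both of the following hold:

- $S_j>\beta m/2$ whenever $|jh-\gamma_t|\le h$;
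- $S_j<\beta m/2$ whenever $3h<|jh-\gamma_t|\le9h$.

Except with probability $Cr^{-3}$, the true path stays within $h$ of $\tau_t$ during $(t-m,t]$ and has at least $\frac34(1-D)m$ matched steps there. The conditional mean of $S_j$ is then at least $3\beta m/4$ in the first case and zero in the second. At most 19 values of $j$ are involved. By (10), $\tau$ is typical except with probability $Cr^{-3}$, and so is $\tau'$.

Two typical paths cannot satisfy $4h<|\tau'_t-\tau_t|\le8h$. An index $j$ with $|jh-\tau'_t|\le h$ would have to satisfy both inequalities on $S_j$. ∎

In the solvable model we need only a weaker fact: at the two ends of an observed half, $(\tau'-\tau)/\ell$ is tight. By Section 3, the median of the profile $V_0$ or $V_N$ is within $O(\ell)$ of the truth in probability. It is a function of the data, so it is also within $O(\ell)$ of the replica.

## 5. Loss of memory

Fix $\Theta\ge16$ and put $N=\lfloor\Theta T\rfloor$. Two paths *meet* at time $u$ if they have the same position at that time.

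We use the local limit theorem and two other standard estimates for symmetric aperiodic walks with bounded steps [16]. After $v$ steps, the laws of two walks started a distance $d$ apart differ in total variation by at most $Cd/\sqrt v$. A walk started at distance $d$ from the origin avoids it for $v$ steps with probability at most $C(1+d)/\sqrt v$.

**Lemma 4.** *There is a function $\varepsilon(\Theta)$, tending to $0$ as $\Theta\to\infty$, such that*
$$P(\tau\text{ and }\tau'\text{ do not meet in }[a,b])\le\varepsilon(\Theta)+o(1)$$
*as $\sigma\to0$, uniformly in $n$ and in intervals $[a,b]\subset[0,n]$ of length $N$. The same bound holds as $\lambda\to\infty$ for each observed half of the solvable model.*

*Proof.* We treat the two series first.

*End points.* Fix $R\ge1$. Let $I$ be the set of pairs $(k,k')$ with $|k-\tau_a|\le R\ell$ and $|k'-\tau_b|\le R\ell$. Call $\tau$ *regular* if $|\tau_b-\tau_a|\le R\sqrt N$. By Lemma 3 and Chebyshev's inequality, $\tau$ is regular and $(\tau'_a,\tau'_b)\in I$, except with probability $C/R^2$.

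*Free bridges.* Let $q(\tau)$ be the maximum, over $(k,k')\in I$, of the probability that a random-walk bridge from $(a,k)$ to $(b,k')$ does not meet $\tau$. If $\tau$ is regular, then $|k'-k|\le3R\sqrt N$. By the local limit theorem, the first half of the bridge then has density at most $C_R$ with respect to a free walk.

Put $N_1=\lfloor\sqrt\Theta\,T\rfloor$ and look for meetings only in $[a+N_1,a+N/2]$. Moving the starting point of the free walk from $k$ to $\tau_a$ changes the probability by at most $CR\ell/\sqrt{N_1}$. We can then average over $\tau$. The difference of two independent walks started together has no zero in that interval with probability at most $C\sqrt{N_1/N}$. Hence
$$E[q(\tau);\ \tau\text{ regular}]\le C_R\,\Theta^{-1/4}. \tag{11}$$

*Likelihood weights.* Let $\mathcal G$ be the data with $(y_u)_{a<u\le b}$ removed. Given $\mathcal G$, the path on $[a,b]$ is a mixture of free bridges. The weights of its end points are
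$$\alpha(k,k')\propto F_a(k)\,P_N(k'-k)\,B_b(k'),$$
where $P_v$ denotes the $v$-step transition probability. Let $\Lambda$ be the conditional density of the removed observations, given $\mathcal G$, with respect to $\nu^{\otimes N}$. Like any density evaluated at its own sample, it satisfies $P(\Lambda<\delta)\le\delta$.

Let $\tilde\alpha\ge\alpha$ be $\alpha$ renormalized on $I$. The posterior mass of the paths that avoid $\tau$ and have end points in $I$ is at most $X/\Lambda$, where
$$X=\sum_{(k,k')\in I}\tilde\alpha(k,k')\,E^{k,k'}_{\rm bridge}\big[L_{(a,b]}(\gamma);\ \gamma\text{ avoids }\tau\big].$$
We claim that
$$E[X\mid\tau]\le C_R\,q(\tau). \tag{12}$$

The left side equals $E_Q[L_{(0,n]}(\tau)X]$. *Freeze* the $y_u$ with $u\notin(a,b]$, and the $x_s$ with $s\le s_a+R\ell$ or $s\ge s_b-R\ell$. Both $\tilde\alpha$ and $L_{(0,a]}(\tau)L_{(b,n]}(\tau)$ depend only on frozen variables.

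It remains to integrate $L_{(a,b]}(\tau)L_{(a,b]}(\gamma)$ over the other variables. Since $\gamma$ avoids $\tau$, their matchings have no common edge, and by (M) their union consists of open chains. The frozen vertices of these chains belong to
$$J=\{s:\ |s-s_a|\le R\ell\ \text{ or }\ |s-s_b|\le R\ell\}.$$

Cut the chains at the frozen vertices. A piece with an unfrozen end integrates to $1$, one vertex at a time. A piece with two frozen ends $x_s,x_{s'}$ integrates to the inner product in $L^2(\nu)$ of $w(x_s,\cdot)$ and $Kw(x_{s'},\cdot)$, where $K$ is a product of operators with kernel $w$. These operators are contractions because $w$ is doubly stochastic. The piece therefore contributes at most $\sqrt{\kappa(x_s)\kappa(x_{s'})}$, where
$$\kappa(x)=\int w(x,y)^2\,\nu(dy)\ge1.$$

Each frozen vertex ends at most two pieces. So the whole integral is at most $\prod_{s\in J}\kappa(x_s)$, whatever $\gamma$ is. Now sum over the bridges and over $\tilde\alpha$, and integrate the frozen $y$'s and then the frozen $x$'s. This gives
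$$E[X\mid\tau]\le q(\tau)(1+\sigma^2)^{|J|}.$$
Since $|J|\le4R\ell+2$ and $\sigma^2\ell=D/(1-D)^2$, (12) follows.

Combining these estimates, the probability of no meeting is at most
$$C/R^2+\delta+C_R\,\Theta^{-1/4}/\delta$$
for small $\sigma$. Choose $R$ large, then $\delta$ small, then $\Theta$ large.

In the solvable model, remove the variables $g$ of the half in question to form $\mathcal G$. A path that avoids $\tau$ collects independent weights of mean one, so (12) holds with constant $1$. The first step uses the tightness noted at the end of Section 4. The rest is unchanged. ∎

Now put $a=t-N$ and $b=t+N$. In the solvable model these are the two outer ends. Define finite-horizon versions of (4):
$$\pi_\Theta^\to\propto Z(a,\tau_a;t,\cdot),\qquad \pi_\Theta^\leftarrow\propto Z(t,\cdot\,;b,\tau_b),\qquad \pi_\Theta^\leftrightarrow\propto\pi_\Theta^\to\pi_\Theta^\leftarrow .$$
In the solvable model, $Z$ is built from the weights $2\lambda/g$ of the corresponding half. By the Markov property, these are the posteriors of an observer who is also told $\tau_a$, $\tau_b$, or both.

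**Lemma 5.** *In both models, and for each of the three posteriors,*
$$E\|\pi-\pi_\Theta\|_{\rm TV}\le2\varepsilon(\Theta)+o(1).$$

*Proof.* Consider $\pi^\leftrightarrow$, and let $A=\{k:\pi_\Theta(k)>\pi(k)\}$. This set depends only on the data, $\tau_a$ and $\tau_b$. Therefore
$$E\|\pi-\pi_\Theta\|_{\rm TV}=P(\tau_t\in A)-P(\tau'_t\in A).$$
Suppose the paths meet in both $[a,t]$ and $[t,b]$. Exchange their segments between the first meeting in $[a,t]$ and the last meeting in $[t,b]$. This is an involution, and it preserves the product of the two posterior weights. It leaves $A$ unchanged and exchanges $\tau_t$ with $\tau'_t$. The contribution of such pairs thus cancels, and Lemma 4 bounds the rest.

For $\pi^\to$, exchange the segments after the first meeting in $[a,t]$. For $\pi^\leftarrow$, reverse time. ∎

## 6. Universality at a finite horizon

**Lemma 6.** *For fixed $\Theta$, the triple $(\bar\pi_\Theta^\to,\bar\pi_\Theta^\leftarrow,\bar\pi_\Theta^\leftrightarrow)$ converges in law to the same limit in the two models.*

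The proof follows the chaos expansion of Alberts, Khanin and Quastel [17]. The independence of the weights, which they assume, has to be replaced.

*Proof.* By translation, take $a=0$ and $\tau_a=0$. We first work under $Q$ and consider
$$f_1(z)=\ell\,Z(0,0;N,\lfloor\ell z\rfloor),\qquad f_2(z,z')=\ell\,Z(N,\lfloor\ell z\rfloor;2N,\lfloor\ell z'\rfloor).$$
We regard them as elements of $L^2(e^{|z|}dz)$ and $L^2(e^{|z-z'|-|z'|}dz\,dz')$. In the solvable model, rounding is to the appropriate sublattice.

*Expansion.* Put $\eta_{u,k}=\omega(x_{u-k},y_u)/\sqrt{T\ell}$. Expand each factor $w=1+\sigma\omega$ and use $\beta\sqrt{T\ell}=\ell$. With $u_0=k_0=0$,
$$f_1(z)=\sum_{m\ge0}\ \sum_{\substack{0<u_1<\dots<u_m\le N\\ k_1,\dots,k_m}}\ell P_{N-u_m}(\lfloor\ell z\rfloor-k_m)\prod_{i=1}^m\ell P_{u_i-u_{i-1}-1}(k_i-k_{i-1})\,\eta_{u_i,k_i}. \tag{13}$$
There is a similar expansion for $f_2$. In the solvable model, $\omega$ is replaced by $(2\lambda/g-1)/\beta$ and the time indices of $P$ shift by at most one.

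*Orthogonality.* Only increasing matchings have nonzero coefficients in (13). If two of them differ, (M) provides an open chain. An end vertex of that chain occurs in exactly one factor $\omega$, which integrates to zero. The corresponding monomials are thus orthogonal. A monomial of degree $m$ is a product of independent factors and has second moment $(T\ell)^{-m}$. So the second moment of such a sum is the squared $L^2$ norm of its kernel in the variables $(u_i/T,k_i/\ell)$. In the solvable model this follows from independence.

*Kernels.* For $v\le N$,
$$\ell\sum_kP_v(k)^2e^{|k|/\ell}\le C_\Theta\sqrt{T/(v+1)}.$$
Summing over the times bounds the squared norm of the $m$th kernel by $C_\Theta^{m+1}/\Gamma(\frac{m+1}2)$, so the series can be truncated uniformly. The same estimate shows that short time gaps and large displacements contribute uniformly little. The local limit theorem then gives $L^2$ convergence of each kernel to a product of standard heat kernels.

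*Linear sums.* Let $\varphi$ be a step function with bounded support, and put $Y_u=\sum_k\varphi(u/T,k/\ell)\,\omega(x_{u-k},y_u)$. Given $x$, the $Y_u$ are independent and centered. Conditioning on $y_u$ instead shows that $EY_u^4\le C_\varphi\ell^2$.

The conditional variances $v_u=E[Y_u^2\mid x]$ satisfy $Ev_u=\sum_k\varphi(u/T,k/\ell)^2$ and $Ev_u^2\le C_\varphi\ell^2$. They are independent at time separations larger than $C_\varphi\ell$. Hence $\sum_uv_u/(T\ell)$ has variance $O(\ell/T)$ and converges in probability to $\iint\varphi^2$. Also $\sum_uEY_u^4/(T\ell)^2=O(1/T)$.

Lyapunov's theorem, applied given $x$, shows that $\sum\varphi\,\eta$ is asymptotically normal with variance $\iint\varphi^2$. By linearity, such sums converge jointly to integrals of a white noise. In the solvable model this is the ordinary central limit theorem.

*Higher terms.* Approximate each limiting kernel in $L^2$ by a finite sum of indicators of products of bounded rectangles with strictly separated time intervals. The coefficients are fixed functions of $z$ or $(z,z')$. Since $T/\ell\to\infty$, every tuple in such a product is eventually an increasing matching, so orthogonality controls the approximation error. The sum over a product of rectangles is a product of linear sums.

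It follows that $(f_1,f_2)$ converges in law to a pair $(\mathcal Z_1,\mathcal Z_2)$ of Wiener chaos series that is the same in both models. These are fundamental solutions of the stochastic heat equation on two consecutive time intervals of length $\Theta$. They are nonnegative and independent, and their means are heat kernels.

*Return to the true law.* The joint law of the data and of the rescaled positions $z,z'$ at times $N,2N$, each spread uniformly over its lattice cell, has density $f_1(z)f_2(z,z')$ with respect to $Q\otimes dz\,dz'$. Use a Skorokhod representation of the convergence just proved. The densities converge locally in measure to $\mathcal Z_1\mathcal Z_2$, which also has total integral one. By Scheffé's lemma, they converge in $L^1$.

Moreover, $f_1$, $f_2(\cdot,z')$ and their product converge in $L^1(dz)$, locally in measure in $z'$. Their limits have positive mass almost everywhere that the limiting density is positive. Normalizing these three profiles and centering them at $z$ gives the required triple, up to shifts of size $O(1/\ell)$. ∎

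**Proof of Theorem 1.** Let $\Phi$ be a bounded function of three probability measures that is Lipschitz for the bounded-Lipschitz metric. By Lemma 5, replacing the three posteriors by their finite-horizon versions changes $E\Phi$ by at most $C_\Phi\varepsilon(\Theta)+o(1)$ in either model. By Lemma 6, the finite-horizon versions have the same limit. By Section 3, the solvable model satisfies (6). Letting $\Theta\to\infty$ proves (6) for the two series.

Lemma 3 gives $E\int|z|^{5/2}\,\bar\pi(dz)\le C$ for each of the three posteriors. Their means therefore converge jointly in law, with uniformly integrable squares.

The first two means converge to independent copies $\xi_1,\xi_2$ of the symmetric variable $\xi$. By (5), $E\xi_1^2=16\zeta(3)$ and $E(\frac{\xi_1+\xi_2}2)^2=8\zeta(3)$. Finally, $U_1(z)U_2(z)$ has the same law, as a process, as $U(2z)$. The third mean thus converges to a copy of $\xi/2$, whose second moment is $4\zeta(3)$.

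The posterior $\pi^\to$ does not involve $n$, and Lemmas 3–5 hold whether or not $\tau_n$ is observed. This proves the last two assertions. ∎

## 7. The lag between the stock market and the Federal funds rate

Within the model, the theorem has three consequences for the measurements in [2,4,5].

First, a single lag cannot describe a long record. For any constant $\hat\tau$, even one chosen with knowledge of the true path,
$$E\,\frac1n\sum_{u=1}^n(\hat\tau-\tau_u)^2\ \ge\ \frac1{2n^2}\sum_{u,v=1}^nD|u-v|=\frac{D(n^2-1)}{6n}.$$
This applies to the position of a cross-correlation peak. The bound grows with $n$, whereas the error of $\hat\tau^\leftrightarrow$ does not.

Second, TOPS averages the two normalized passes (Eq. (13) of [5]). With exact likelihood weights, this rule has twice the minimal error. The product rule removes the loss at no extra computational cost. The published method uses Boltzmann weights of a distance, on a rotated lattice. We have not computed its error for those weights, but no distance or temperature can bring it below the value for $\hat\tau^\leftrightarrow$.

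Third, the drift limits what can be said about who leads at a given date. The smallest root mean square error is about $2.19\,\ell$ with hindsight and $4.39\,\ell$ in real time. These limits also bind any method that uses only a recent window of the data.

As an illustration, take $D=0.1$ per trading day and a Gaussian copula. These are hypothetical inputs. For $\rho=0.2$, the leading-order errors are about 6.5 days with hindsight and 13 days in real time, so a lead of 40 days is well resolved. For $\rho=0.1$ they are about 27 and 54 days, and even the sign of such a lead is uncertain in real time. The posterior probability that the market leads at date $t$ is $\sum_{k>0}\pi^\leftrightarrow(k)$.

## 8. Conclusion

For two weakly coupled series with a diffusing lag, we have proved the following.

- The posterior of the lag has a universal limit. It depends on the marginals and on the form of the coupling only through the length $\ell$.
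- The optimal mean square errors are $16\zeta(3)\ell^2$ in real time and $4\zeta(3)\ell^2$ with hindsight, however long the record is.
- Averaging the forward and backward posteriors loses exactly a factor of two, which their product recovers.

The constants are asymptotic. The optimal estimators require $w$ and $D$ to be known, and the series must first be reduced to independent innovations. The theorem concerns precedence in time. It does not exclude a common cause, and it does not address the log-periodic fits of [2]. Whether the lead of the stock market exceeds this resolution limit in the historical data remains an empirical question.
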